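\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{colonequals}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cay}{{\rm Cay}}
\newcommand{\VO}{{\rm VO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Paley-type partial difference sets in groups with arbitrary quotients and subgroups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial difference set (PDS) is a subset of a finite group in which the number of representations of a nonidentity element as a difference depends only on whether that element belongs to the subset. Paley-type PDSs, and their counterparts the skew Hadamard difference sets, place severe restrictions on an abelian group, and the known nonabelian examples lie in a few special families. We determine which groups can occur as quotients or subgroups once commutativity is dropped. A finite group is a quotient of a group containing a Paley-type PDS if and only if it has odd order, and the same is true for subgroups. For every prime $p \equiv 3 \pmod 4$, every finite $p$-group is both a quotient and a subgroup of a $p$-group containing a skew Hadamard difference set; by contrast, an abelian group containing such a set is conjectured to be elementary abelian. We also prove that every finite solvable group is a quotient and a subgroup of a group containing PDSs of both Latin and negative Latin square type, and that every finite $p$-group is a quotient and a subgroup of a group acting regularly on an affine polar graph. Some open problems are listed at the end.
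\end{abstract}

\section{Introduction}

Let $G$ be a group of order $v$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-partial difference set (PDS) if the products $d_1d_2^{-1}$, with $d_1, d_2 \in D$, cover each nonidentity element of $D$ exactly $\lambda$ times and each other nonidentity element exactly $\mu$ times. The oldest examples are the nonzero squares in a finite field of order $v \equiv 1 \pmod 4$ \cite{Paley}, and a PDS with the same parameters $(v, \frac{v-1}{2}, \frac{v-5}{4}, \frac{v-1}{4})$ is said to be of \textit{Paley type}. When $v \equiv 3 \pmod 4$, the squares form a skew Hadamard difference set (DS) instead. A basic problem is to decide which groups contain sets of these two kinds.

For abelian groups the answer is restrictive. The order of an abelian group with a Paley-type PDS is a prime power or has the form $n^4$ or $9n^4$ \cite{Wang}. An abelian group with a skew Hadamard DS is a $p$-group subject to strong exponent bounds \cite{Johnsen, CamionMann, CXS}, and it is conjectured to be elementary abelian; see \cite[Problem 14]{EKLO}.

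Far less is known for nonabelian groups. Feng \cite{Feng} and Muzychuk \cite{Muzychuk} found skew Hadamard DSs in Heisenberg groups, and Chen and Feng \cite{ChenFeng} used multipliers to obtain examples in $p$-groups of nonsquare order and nonprime exponent. Davis, Polhill, Smith, and Swartz \cite{DPSS} constructed Paley-type PDSs in certain groups of order $q^4$, in certain metacyclic groups, and in direct products of these. They also found two families of nonabelian groups acting regularly on affine polar graphs, and they asked about groups that are not $p$-groups, about $2$-groups, and about the range of groups that give rise to a single graph \cite[Section 7]{DPSS}. Their method was developed further in \cite{Transfer}. In the other direction, Garcia \cite{Garcia} obtained necessary conditions for a nonabelian group to contain a skew Hadamard DS, and pointed out the difficulty of finding restrictions on $p$-groups.

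Each of the constructions just mentioned produces groups of a particular shape. Here we prescribe a quotient and a subgroup in advance. We prove the following.
\begin{itemize}
 \item[(1)] Every group of odd order is both a quotient and a subgroup of some group containing a Paley-type PDS. No group of even order is either (Theorem \ref{thm:paley}).
 \item[(2)] For each odd prime $p$, every finite $p$-group is both a quotient and a subgroup of a $p$-group of nonsquare order that contains a skew Hadamard DS if $p \equiv 3 \pmod 4$, and a Paley-type PDS if $p \equiv 1 \pmod 4$. A single sequence of tournaments, or of graphs, serves for all $p$-groups (Theorem \ref{thm:skew}).
 \item[(3)] Every finite solvable group is both a quotient and a subgroup of a group that contains PDSs of Latin square type and of negative Latin square type (Theorem \ref{thm:hadamard}).
 \item[(4)] For each power $q$ of a prime $p$, including $p = 2$, and all large $m$, a given finite $p$-group is both a quotient and a subgroup of a group acting regularly on the affine polar graphs $\VO^{+}(2m,q)$ and $\VO^{-}(2m,q)$ (Theorem \ref{thm:polar}).
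\end{itemize}
In particular, no $p$-group with $p \equiv 3 \pmod 4$ is a forbidden quotient or a forbidden subgroup for skew Hadamard DSs, so the abelian conjecture has no nonabelian analogue that can be stated in such terms. To our knowledge, these are the first results on Paley-type PDSs or skew Hadamard DSs in which an arbitrary quotient or subgroup can be specified.

The results have two limitations. The groups we construct are very large compared with the prescribed group. Moreover, all of our graphs are also Cayley graphs of abelian groups, so we obtain no new parameters, and we do not settle the abelian conjecture.

In Section \ref{sect:prelim} we fix notation for PDSs, regular subgroups, and iterated wreath products. Section \ref{sect:product} shows that a product construction of Goldberg and Turyn can be iterated so as to admit an arbitrary iterated wreath product of cyclic groups of odd prime order as a group of automorphisms. In Section \ref{sect:affine} we build regular affine groups with a given quotient, and in Section \ref{sect:regular} we realize them inside those automorphism groups. Results (1) and (2) are proved in Section \ref{sect:paley}, and results (3) and (4) in Section \ref{sect:latin}. Section \ref{sect:next} collects open problems.

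\section{Preliminaries}
\label{sect:prelim}

All groups are finite, and groups act on the left. We write $\Z_n$ for the cyclic group of order $n$.

\subsection{Partial difference sets}

We identify a subset $D$ of $G$ with the sum of its elements in $\Z[G]$, and we write $D^{(-1)}$ for the sum of their inverses. Our PDSs are always \textit{regular}, meaning that $1 \notin D = D^{(-1)}$. Such a set is a $(v,k,\lambda,\mu)$-PDS exactly when
\[ D^2 = (k-\mu) + (\lambda-\mu)D + \mu G. \]
It has \textit{Latin square type} if its parameters are $(n^2, r(n-1), n+r^2-3r, r^2-r)$, and \textit{negative Latin square type} if they are $(n^2, r(n+1), -n+r^2+3r, r^2+r)$. See \cite{Ma} for background. A \textit{skew Hadamard DS} is a subset $D$ with
\[ D + D^{(-1)} = G - 1, \qquad DD^{(-1)} = \tfrac{v+1}{4} + \tfrac{v-3}{4}G. \]
Its Cayley digraph is a doubly regular tournament.

It is convenient to treat the two Paley cases together. Let $N$ be an abelian group of odd order $v$, written additively, and let $\ep = (-1)^{(v-1)/2}$. For a function $s$ on $N$ and a character $\chi$, put $\chi(s) \colonequals \sum_x s(x)\chi(x)$, and let $\chi_0$ be the principal character. We call $s$ a \textit{Paley function} if
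\begin{itemize}
 \item[(i)] $s(0) = 0$, and $s(x) = \pm 1$ for $x \neq 0$;
 \item[(ii)] $\chi_0(s) = 0$, and $\chi(s) = \pm\sqrt{\ep v}$ for $\chi \neq \chi_0$.
\end{itemize}
By Fourier inversion, (ii) gives $s(-x) = \ep s(x)$ and $s^2 = \ep(v - N)$ in $\Z[N]$. It follows that $D = \{x : s(x) = 1\} = \frac12(N - 1 + s)$ is a Paley-type PDS if $\ep = 1$ and a skew Hadamard DS if $\ep = -1$. The Legendre symbol is a Paley function on $\Z_p$ for every odd prime $p$.

Similarly, a function $b$ with values $\pm1$ on an abelian group of order $4u^2$ is a \textit{Hadamard function} if $\chi(b) = \pm 2u$ for every character $\chi$. These functions correspond to reversible Hadamard DSs. The set $\{x : b(x) = -b(0)\}$ is then a PDS with parameters
\begin{equation}
\label{eq:hadamard}
 (4u^2,\; 2u^2 - \eta u,\; u^2 - \eta u,\; u^2 - \eta u), \qquad \text{where } \eta = b(0)\chi_0(b)/2u.
\end{equation}
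It has Latin square type if $\eta = 1$ and negative Latin square type if $\eta = -1$. We use the following theorem of Chen, which completes work of Turyn \cite{Turyn84}, Xia \cite{Xia}, and Wilson and Xiang \cite{WilsonXiang}.

\begin{thm}[\cite{Chen}; see also {\cite[Chapter VI]{BJL}}]
\label{thm:chen}
For all odd primes $p_1, \dots, p_t$, the group $\Z_2^2 \times \Z_{p_1}^4 \times \cdots \times \Z_{p_t}^4$ contains a reversible Hadamard DS, and so has a Hadamard function.
\end{thm}

The next result is due to Polhill \cite{Polhill}. Since the exact group matters to us, we include a short derivation.

\begin{cor}
\label{cor:polhill}
For all odd primes $p_1, \dots, p_t$, the group $N = \Z_{p_1}^4 \times \cdots \times \Z_{p_t}^4$ has a Paley function.
\end{cor}

\begin{proof}
Write $|N| = u^2$. Let $b$ be a Hadamard function on $\Z_2^2 \times N$, and put $b_z(x) = b(z,x)$. Fix a character $\chi$ of $N$. The transform over $\Z_2^2$ of the vector $(\chi(b_z))_z$ has all entries $\pm 2u$. Hence this vector either has one entry $\pm 2u$ and three zeros, or has all four entries $\pm u$. Since $\chi(b_z) \equiv \chi(N) \pmod 2$, the first case occurs for $\chi \neq \chi_0$ and the second for $\chi = \chi_0$.

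Choose signs $e_z$ with $\sum_z e_z \chi_0(b_z) = 0$, and let $s = \frac12 \sum_z e_z b_z$. Then $s$ satisfies (ii) and takes values in $\{0, \pm1, \pm2\}$. For $x \ne 0$, Fourier inversion gives
\[ u^2 s(x) \equiv \sum_{\chi \neq \chi_0} \overline{\chi(x)} = -1 \pmod 2, \]
so $s(x) = \pm1$. Finally, $\sum_x s(x)^2 = u^2 - 1$ by Parseval's identity, so $s(0) = 0$.
\end{proof}

\subsection{Regular subgroups}

An \textit{affine action} of $G$ on an abelian group $V$ is an action of the form
\[ g * x = gx + c(g), \]
where $x \mapsto gx$ is an action of $G$ by automorphisms of $V$, called the \textit{linear part}. Thus $c(gh) = c(g) + g\,c(h)$, and the action is regular if and only if $c : G \to V$ is bijective. The following principle is standard; it underlies \cite{ChenFeng}, \cite[Section 3]{DPSS}, and \cite{Transfer}.

\begin{lem}
\label{lem:transfer}
Suppose $G$ has a regular affine action on $V$ whose linear part preserves a subset $D$, and let $D' \colonequals c^{-1}(D)$. Then $\Cay(G,D') \cong \Cay(V,D)$. If $D$ is a PDS or a skew Hadamard DS in $V$, then so is $D'$ in $G$, with the same parameters.
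\end{lem}

\begin{proof}
We have $c(h) - c(g) = g\,c(g^{-1}h)$. Hence $g^{-1}h \in D'$ if and only if $c(h) - c(g) \in D$, and $c$ is an isomorphism of Cayley digraphs. For any group, the map sending $\sum x_g g$ to the matrix $(x_{g^{-1}h})_{g,h}$ is an injective ring homomorphism. It takes a subset to the adjacency matrix of its Cayley digraph, the set of inverses to the transpose, and the whole group to the all-ones matrix. Therefore the defining identities for $D$ hold for $D'$.
\end{proof}

\subsection{Towers}

Let $r_1, \dots, r_k$ be primes. Starting from the trivial group $W_0$ on a one-point set $\Omega_0$, define
\[ \Omega_i \colonequals \Omega_{i-1} \times \Z_{r_i}, \qquad W_i \colonequals W_{i-1} \wr \Z_{r_i} = W_{i-1}^{\,r_i} \rtimes \Z_{r_i}. \]
Here the factors of $W_{i-1}^{\,r_i}$ act independently on the $r_i$ copies of $\Omega_{i-1}$, and $\Z_{r_i}$ shifts the copies cyclically. We call $(W,\Omega) = (W_k, \Omega_k)$ the \textit{tower} with \textit{levels} $r_1, \dots, r_k$. If $N$ is an abelian group, then $W$ acts on $N^\Omega$ by permuting coordinates, and $N^\Omega \rtimes W$ acts affinely on $N^\Omega$.

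We need a special case of the Krasner--Kaloujnine theorem \cite{KK}.

\begin{lem}
\label{lem:KK}
Let $1 = H_0 \lhd H_1 \lhd \cdots \lhd H_k = H$, where each index $r_i = |H_i : H_{i-1}|$ is prime, and let $(W,\Omega)$ be the tower with levels $r_1, \dots, r_k$. Then $H$ is isomorphic to a subgroup of $W$ that acts regularly on $\Omega$.
\end{lem}

\begin{proof}
Choose $t \in H$ outside $H_{k-1}$, and identify $t^j h$ with $(h,j)$ for $h \in H_{k-1}$ and $0 \le j < r_k$. Left multiplication by an element of $H$ shifts $j$, and it multiplies $h$ on the left by an element of $H_{k-1}$ that depends on $j$ but not on $h$. Now use induction.
\end{proof}

\section{A product construction with many automorphisms}
\label{sect:product}

Goldberg \cite{Goldberg}, for $r = 3$, and Turyn \cite{Turyn71}, in general, showed how to pass from a conference matrix of order $v+1$ to one of order $v^r+1$. For odd $r$ we write their construction as a trace, which makes its cyclic symmetry evident.

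Let $s$ be a Paley function on an abelian group $N$ of order $v$, and let $\delta$ be the indicator function of $\{0\}$. Define
\[ M(x) \colonequals \begin{pmatrix} s(x) & \delta(x) \\ 1 & 0 \end{pmatrix}, \qquad
s^{[r]}(x_1, \dots, x_r) \colonequals \tr\big(M(x_1) \cdots M(x_r)\big). \]

\begin{lem}
\label{lem:trace}
If $r$ is odd, then $s^{[r]}$ is a Paley function on $N^r$. It is invariant under cyclic shifts of the coordinates, and under applying to any one coordinate an automorphism of $N$ that preserves $s$.
\end{lem}

\begin{proof}
The invariance properties are immediate from the definition. We have
\[ M(0) = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
M(x) = \begin{pmatrix} \pm1 \\ 1 \end{pmatrix} \begin{pmatrix} 1 & 0 \end{pmatrix} \quad (x \neq 0). \]
Since $r$ is odd, $s^{[r]}(0, \dots, 0) = 0$. At any other point we may shift the coordinates so that $x_r \neq 0$. The trace is then the first entry of $M(x_1) \cdots M(x_{r-1})(\pm1, 1)^T$. Each $M(x)$ maps column vectors with entries $\pm1$ to such vectors, so this entry is $\pm1$. This proves (i).

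For a character $\chi = (\chi_1, \dots, \chi_r)$ of $N^r$, multilinearity gives
\[ \chi(s^{[r]}) = \tr\big(\chi_1(M) \cdots \chi_r(M)\big), \qquad
\chi_i(M) = \begin{pmatrix} \chi_i(s) & 1 \\ \chi_i(N) & 0 \end{pmatrix}. \]
Let $\theta = \sqrt{\ep v}$ and $\Delta = {\rm diag}(1,\theta)$. Then $\Delta^{-1}\chi_i(M)\Delta = \theta K_i$, where
\[ K_i = \begin{pmatrix} 0 & 1 \\ \ep & 0 \end{pmatrix} \quad (\chi_i = \chi_0), \qquad
K_i = \begin{pmatrix} 1 \\ 0 \end{pmatrix} \begin{pmatrix} \pm1 & 1 \end{pmatrix} \quad (\chi_i \neq \chi_0). \]
If every $\chi_i$ is principal, then $\tr(K_1 \cdots K_r) = 0$ because $r$ is odd. Otherwise we may assume $\chi_1 \neq \chi_0$, and the trace is the first entry of $(\pm1, 1)K_2 \cdots K_r$. Right multiplication by each $K_i$ preserves the set of row vectors with entries $\pm1$. Hence $\chi(s^{[r]}) = \pm\theta^r = \pm\sqrt{\ep v^r}$. As $v^r \equiv v \pmod 4$, this proves (ii).
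\end{proof}

\begin{prop}
\label{prop:invariant}
Let $N$ be an abelian group with a Paley function, and let $(W,\Omega)$ be a tower all of whose levels are odd. Then $N^\Omega$ has a $W$-invariant Paley function.
\end{prop}

\begin{proof}
Let $s_0$ be a Paley function on $N = N^{\Omega_0}$, and put $s_i \colonequals s_{i-1}^{[r_i]}$. By Lemma \ref{lem:trace} and induction, $s_i$ is a $W_i$-invariant Paley function on $N^{\Omega_i} = (N^{\Omega_{i-1}})^{r_i}$.
\end{proof}

\section{Regular affine groups with a given quotient}
\label{sect:affine}

In this section and the next, $N$ is a fixed abelian group whose exponent $n > 1$ is square-free. An \textit{affine pair} $(G,V)$ consists of a solvable group $G$, an abelian group $V$ of exponent dividing $n$, and a regular affine action of $G$ on $V$.

Regular affine groups are the multiplicative groups of Rump's braces \cite{Rump}. Ced\'o, Jespers, and del R\'io \cite{CJR} used wreath products to embed every solvable group in such a group, while Bachiller \cite{Bachiller} found a $p$-group with no regular affine action on any abelian group. For our application we need quotients, together with control of the exponent of $V$, and we give a complete proof. The argument was suggested by the theorem that free pre-Lie algebras are free as Lie algebras \cite{Chapoton}, although we do not use that theorem.

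\subsection{Covers}

Let $(G,V)$ be an affine pair, and let $K$ be a nonempty finite set. Put $V^+ \colonequals N^{G \times K}$, and let $G$ permute the coordinates by left multiplication on $G \times K$. Suppose that
\[ \pi : V^+ \to V \]
is a surjective homomorphism of $G$-modules, where $G$ acts on $V$ through the linear part. Such a map exists whenever $|K|$ is large enough: choose a surjective group homomorphism $\pi_0 : N^K \to V$, and let $\pi(y) = \sum_{g \in G} g\,\pi_0(y(g,\cdot))$. Define
\[ G^+ \colonequals \{(g,y) \in G \times V^+ : \pi(y) = c(g)\}, \qquad (g,y)(h,z) = (gh,\, y + gz). \]
The identity $c(gh) = c(g) + g\,c(h)$ shows that $G^+$ is a subgroup of $V^+ \rtimes G$. It acts affinely on $V^+$ by $(g,y) * x = gx + y$. This action is regular, because $c$ is bijective and so each $y \in V^+$ occurs with exactly one $g$. The projection $G^+ \to G$ is surjective with abelian kernel, and
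\begin{equation}
\label{eq:equivariant}
 \pi\big((g,y) * x\big) = g * \pi(x).
\end{equation}
Thus $(G^+, V^+)$ is an affine pair, which we call a \textit{cover} of $(G,V)$. A \textit{chain of covers} is a sequence $(G_0,V_0), \dots, (G_t,V_t)$ in which each term after the first is a cover of the preceding one. It comes with surjections $G_t \to G_0$ and $V_t \to V_0$.

\begin{lem}
\label{lem:torsion}
In a chain of covers, every subgroup of $G_t$ of order at most $2^t$ has trivial image in $G_0$.
\end{lem}

\begin{proof}
We first show that an element $(g,y) \in G^+$ of prime order $p$ has $g = 1$. If not, then $g$ has order $p$ and $(1 + g + \cdots + g^{p-1})y = 0$. Every cycle of $g$ on $G \times K$ has length $p$, so the entries of $y$ sum to zero on each cycle. Hence $y = x - gx$ for some $x \in V^+$. But then $(g,y) * x = x$, contrary to regularity.

It follows that every nontrivial subgroup of $G^+$ meets the kernel of $G^+ \to G$ nontrivially, so its image has at most half its order. Applying this $t$ times proves the lemma.
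\end{proof}

\subsection{Splitting extensions}

We use two standard facts from group cohomology \cite[Chapters III--IV]{Brown}. First, an extension of $G$ by a $G$-module $A$ splits if and only if its class in $H^2(G,A)$ is zero. Second, if $A$ is an $\F_p[G]$-module and $L \le G$, then Shapiro's lemma gives an isomorphism
\begin{equation}
\label{eq:shapiro}
 H^i\big(G, A \otimes \F_p[G/L]\big) \cong H^i(L,A),
\end{equation}
obtained by restricting to $L$ and then taking the coefficient of the coset $L$. All tensor products are over $\F_p$.

\begin{prop}
\label{prop:kill}
Let $(G,V)$ be an affine pair, let $p$ be a prime dividing $n$, let $A$ be a finite $\F_p[G]$-module, and let $\alpha \in H^2(G,A)$. There is a chain of covers from $(G,V)$ to an affine pair $(G',V')$ such that the inflation of $\alpha$ to $H^2(G',A)$ is zero.
\end{prop}

\begin{proof}
The group $G$ acts affinely and transitively on the $\F_p$-vector space $V/pV$. Let $R(V)$ be the $G$-module of all functions $V/pV \to \F_p$, and let $R_j(V)$ be the submodule of polynomial functions of degree at most $j$. Thus $R_0(V) = \F_p$, and $R_j(V) = R(V)$ for large $j$. If $(G',V')$ is reached from $(G,V)$ by a chain of covers, then by \eqref{eq:equivariant} composition with $V'/pV' \to V/pV$ gives maps $R_j(V) \to R_j(V')$. These maps are compatible with $G' \to G$, and they are the identity on $R_0$.

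The stabilizer $H$ in $G$ of a point of $V/pV$ has order $|pV|$, which is prime to $p$ because $n$ is square-free. Hence \eqref{eq:shapiro} gives
\[ H^2(G, A \otimes R(V)) \cong H^2(H,A) = 0. \]
Consequently there is a least $j \ge 0$ with the following property: for some chain of covers, ending at $(G',V')$ say, the inflation of $\alpha$ maps to zero in $H^2(G', A \otimes R_j(V'))$. We must show that $j = 0$. Suppose that $j \ge 1$. After replacing $(G,V)$ by $(G',V')$, we may assume that $\alpha$ itself maps to zero in $H^2(G, A \otimes R_j(V))$. By the long exact sequence of
\[ 0 \to A \to A \otimes R_j(V) \to A \otimes \big(R_j(V)/R_0(V)\big) \to 0, \]
we have $\alpha = \partial\beta$ for some $\beta \in H^1\big(G, A \otimes (R_j(V)/R_0(V))\big)$, where $\partial$ is the connecting map.

Take any chain of covers $(G,V) = (G_0,V_0), \dots, (G_{j+1},V_{j+1})$, and now write $(G',V')$ for its last term. Let $\alpha'$ and $\beta'$ be the classes on $G'$ induced by $\alpha$ and $\beta$, so that $\alpha' = \partial\beta'$. Put
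\[ T \colonequals R_j(V')/R_{j-1}(V'). \]
We claim that the image $\overline{\beta}$ of $\beta'$ in $H^1(G', A \otimes T)$ is zero.

We have $V'/pV' = (N/pN)^{G_j \times K}$ for some set $K$. A choice of basis for $N/pN$ gives coordinate functions on this space, and $G_j$ permutes them freely. The monomials of degree $j$ in these coordinates, with every exponent at most $p-1$, form a basis of $T$. Translations act trivially on $T$, so $G'$ acts on $T$ through $G_j$ and permutes this basis. Therefore $T$ is a direct sum of modules $\F_p[G'/L]$, where each $L$ is the stabilizer of a monomial.

The image of such an $L$ in $G_j$ acts freely on the set of variables occurring in the monomial, so it has order at most $j$. By Lemma \ref{lem:torsion}, $L$ has trivial image in $G$. Now $\overline{\beta}$ is represented by a $1$-cocycle that factors through $G' \to G$, and a $1$-cocycle vanishes at the identity. This cocycle therefore vanishes on each $L$. By \eqref{eq:shapiro}, every component of $\overline{\beta}$ is zero, which proves the claim.

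It follows that $\beta'$ is the image of some $\gamma \in H^1\big(G', A \otimes (R_{j-1}(V')/R_0(V'))\big)$. By naturality of the connecting map, $\alpha' = \partial\gamma$. Hence $\alpha'$ maps to zero in $H^2(G', A \otimes R_{j-1}(V'))$, contradicting the choice of $j$.
\end{proof}

\begin{prop}
\label{prop:quotient}
Let $P$ be a solvable group such that every prime dividing $|P|$ divides $n$. There is an affine pair $(G,V)$ such that $P$ is a quotient of $G$.
\end{prop}

\begin{proof}
We use induction on $|P|$, the trivial group being clear. Let $A$ be a minimal normal subgroup of $P$. It is an elementary abelian $p$-group for some $p$ dividing $n$. By induction there are an affine pair $(G_0,V_0)$ and a surjection $\varphi : G_0 \to P/A$, which makes $A$ a $G_0$-module. Let $\alpha \in H^2(G_0,A)$ be the class of the extension
\[ \{(x,g) \in P \times G_0 : xA = \varphi(g)\} \]
of $G_0$ by $A$. By Proposition \ref{prop:kill}, a chain of covers leads to a pair $(G',V')$ on which $\alpha$ vanishes. This means that the composite $G' \to G_0 \to P/A$ lifts to a homomorphism $\psi : G' \to P$.

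Let $G \colonequals A \rtimes G'$ and $V \colonequals A \oplus V'$. Writing $A$ additively, the rule
\[ (a,g) * (b,x) = (a + gb,\; g * x) \]
defines a regular affine action of $G$ on $V$. The action of $g \in G'$ on $A$ is conjugation by $\psi(g)$, so $(a,g) \mapsto a\,\psi(g)$ is a homomorphism $G \to P$. Its image contains $A$ and maps onto $P/A$, so it is surjective.
\end{proof}

\section{Regular subgroups of $N^\Omega \rtimes W$}
\label{sect:regular}

Fix an odd prime $\ell$, and call a tower \textit{admissible} if each of its levels divides $n$ or equals $\ell$. A subgroup of $N^\Omega \rtimes W$ is called \textit{regular} if it acts regularly on $N^\Omega$. The next lemma allows us to form wreath products, in the spirit of \cite{CJR}, without losing any quotient.

\begin{lem}
\label{lem:wreath}
Let $(W,\Omega)$ be a tower, let $G$ be a regular subgroup of $N^\Omega \rtimes W$, and let $p$ be a prime dividing $n$. Let $(W',\Omega')$ be the tower obtained by adding the two levels $p, \ell$. Then $N^{\Omega'} \rtimes W'$ has a regular subgroup $G'$ that contains a copy of $G \wr \Z_p$ and has $G$ as a quotient.
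\end{lem}

\begin{proof}
Let $Y \colonequals (N^\Omega)^p$, and let $\sigma$ be the cyclic shift of its $p$ factors. The group $G^p$ of $p$-tuples acts regularly on $Y$, and it is normalized by $\sigma$. Since $n$ is square-free, there are a homomorphism $f : Y \to \Z_p$ and an element $y_0 \in Y$ of order $p$ with $f(y_0) = 1$.

We have $N^{\Omega'} = Y^\ell$. Let $G'$ consist of the maps
\[ (x_1, x_2, x_3, \dots, x_\ell) \mapsto \big(g * (\sigma^{f(y)}x_1),\; x_2 + y,\; h_3 * x_3,\; \dots,\; h_\ell * x_\ell\big), \]
where $y \in Y$ and $g, h_3, \dots, h_\ell \in G^p$. These maps lie in $N^{\Omega'} \rtimes W'$, and they form a group
\[ G' \cong (G^p \rtimes Y) \times (G^p)^{\ell-2}. \]
The displayed map sends $0$ to $(g * 0,\, y,\, h_3 * 0, \dots, h_\ell * 0)$, so $G'$ is regular. It contains $G^p \rtimes \langle y_0 \rangle \cong G \wr \Z_p$, and it maps onto $G$ because $\ell \ge 3$.
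\end{proof}

\begin{thm}
\label{thm:main}
Let $N$ be an abelian group of square-free exponent $n > 1$, let $\ell$ be an odd prime, and let $P$ be a solvable group such that every prime dividing $|P|$ divides $n$. Then there are an admissible tower $(W,\Omega)$ and a regular subgroup $G$ of $N^\Omega \rtimes W$ such that $P$ is isomorphic both to a quotient and to a subgroup of $G$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:quotient}, there is an affine pair $(H,V)$ with $P$ a quotient of $H$. Form a cover $(H^+, N^{H \times K})$ with $K = \Z_\ell^e$ for a sufficiently large $e$. The group $H$ is solvable of order $|V|$, so its composition factors have prime orders dividing $n$. By Lemma \ref{lem:KK}, its left regular action is contained in an admissible tower on the set $H$. Adding $e$ levels equal to $\ell$, we obtain an admissible tower $(W_1,\Omega_1)$ on $\Omega_1 = H \times K$ that contains the action of $H$ on $H \times K$. Thus $H^+$ is a regular subgroup of $N^{\Omega_1} \rtimes W_1$, and it has $P$ as a quotient.

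Let $p_1, \dots, p_k$ be the orders of the factors in a composition series of $P$, starting from the bottom. Beginning with $H^+$, apply Lemma \ref{lem:wreath} successively with $p = p_1, \dots, p_k$. The tower remains admissible, and $P$ remains a quotient at each step. If $L \le G$, then $L \wr \Z_p \le G \wr \Z_p$, so the final group contains $(\cdots(\Z_{p_1} \wr \Z_{p_2}) \wr \cdots) \wr \Z_{p_k}$. By Lemma \ref{lem:KK}, it contains a copy of $P$.
\end{proof}

\section{Paley-type PDSs and skew Hadamard DSs}
\label{sect:paley}

We can now prove our principal results.

\begin{thm}
\label{thm:paley}
The following are equivalent for a finite group $P$.
\begin{itemize}
 \item[(a)] The order of $P$ is odd.
 \item[(b)] $P$ is a quotient of a group containing a Paley-type PDS.
 \item[(c)] $P$ is a subgroup of a group containing a Paley-type PDS.
\end{itemize}
If $P \ne 1$ has odd order, then one group $G$ can be used in both {\rm (b)} and {\rm (c)}, and $|G|$ can be taken to have the same prime divisors as $|P|$.
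\end{thm}

\begin{proof}
A group containing a Paley-type PDS has order congruent to $1$ modulo $4$, so each of (b) and (c) implies (a).

Conversely, let $P \neq 1$ have odd order, the trivial group being clear. Then $P$ is solvable by the Feit--Thompson theorem \cite{FT}. Let $p_1, \dots, p_t$ be the distinct primes dividing $|P|$, and apply Theorem \ref{thm:main} with $N = \Z_{p_1}^4 \times \cdots \times \Z_{p_t}^4$ and $\ell = p_1$. This gives a tower $(W,\Omega)$ with odd levels and a regular subgroup $G$ of $N^\Omega \rtimes W$ that has $P$ as a quotient and as a subgroup. By Corollary \ref{cor:polhill} and Proposition \ref{prop:invariant}, $N^\Omega$ contains a $W$-invariant Paley-type PDS. By Lemma \ref{lem:transfer}, $G$ contains a Paley-type PDS.
\end{proof}

For an odd prime $p$, let $s_0$ be the Legendre symbol on $\Z_p$, and put $s_k \colonequals s_{k-1}^{[p]}$. Let $\Gamma_k(p)$ be the Cayley digraph of the set $\{x : s_k(x) = 1\}$. It has $p^{p^k}$ vertices. It is a doubly regular tournament if $p \equiv 3 \pmod 4$, and a strongly regular graph with Paley parameters if $p \equiv 1 \pmod 4$.

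\begin{thm}
\label{thm:skew}
Let $p$ be an odd prime and $P$ a finite $p$-group. For every sufficiently large $k$, the digraph $\Gamma_k(p)$ is a Cayley digraph of a group $G$ of order $p^{p^k}$ that has $P$ as a quotient and as a subgroup. In particular, $G$ contains a skew Hadamard DS if $p \equiv 3 \pmod 4$ and a Paley-type PDS if $p \equiv 1 \pmod 4$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} with $N = \Z_p$ and $\ell = p$. All levels of the resulting tower equal $p$. If there are $k$ of them, then the tower preserves $s_k$ by the proof of Proposition \ref{prop:invariant}, and Lemma \ref{lem:transfer} gives the conclusion for this $k$. If $G$ is a regular subgroup for the tower with $k$ levels, then the direct product of $p$ copies of $G$ is a regular subgroup for the tower with $k+1$ levels. Hence the conclusion holds for all larger $k$.
\end{proof}

\begin{cor}
Fix a prime $p \equiv 3 \pmod 4$. Among the $p$-groups containing a skew Hadamard DS, the nilpotency class, the derived length, and the exponent of the abelianization are all unbounded. Among the groups containing a Paley-type PDS, the Fitting length is unbounded.
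\end{cor}

\begin{proof}
None of these invariants increases on passing to a quotient. The first three are unbounded among $p$-groups, and the last is unbounded among groups of odd order.
\end{proof}

\begin{ex}
In small cases one cover is enough. Let $V$ be the ideal generated by $t$ in $\F_3[t]/(t^4)$, and let $H = 1 + V \cong \Z_9 \times \Z_3$ act on $V$ by $h * x = hx + (h - 1)$. This action is affine and regular. Since $t$ generates $V$ as an $\F_3[H]$-module, we may form a cover with $N = \Z_3$ and $|K| = 1$. Then $H^+$ acts regularly on $\Gamma_3(3)$. It is a group of order $3^{27}$ that contains a skew Hadamard DS and maps onto $\Z_9 \times \Z_3$.
\end{ex}

\begin{rem}
If $P$ is only required to be a subgroup, Section \ref{sect:affine} is not needed. Starting from $G = N = \Z_p$, each use of Lemma \ref{lem:wreath} multiplies $|\Omega|$ by $p^2$. Hence a $p$-group $P$ embeds in a group of order $p^{|P|^2}$ that acts regularly on one of the digraphs $\Gamma_k(p)$. Our construction of quotients is far less economical.
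\end{rem}

\section{PDSs of Latin and negative Latin square type}
\label{sect:latin}

Theorem \ref{thm:main} applies to any family of PDSs in the groups $N^\Omega$ that is invariant under towers. The two families below are invariant under the whole of $\Sym(\Omega)$, so groups of even order are allowed. They bear on the questions in \cite[Section 7]{DPSS} about groups that are not $p$-groups and about $2$-groups.

\begin{thm}
\label{thm:hadamard}
Every finite solvable group $P$ is both a quotient and a subgroup of a group of order $4u^2$, for some $u$, that contains both a Latin square type $(4u^2, 2u^2-u, u^2-u, u^2-u)$-PDS and a negative Latin square type $(4u^2, 2u^2+u, u^2+u, u^2+u)$-PDS.
\end{thm}

\begin{proof}
Let $N = \Z_2^2 \times \prod \Z_p^4$, where the product runs over the odd primes dividing $|P|$. Let $(W,\Omega)$ and $G$ be given by Theorem \ref{thm:main} with $\ell = 3$. The group $N$ has a Hadamard function $b$ by Theorem \ref{thm:chen}. The group $\Z_2^2$ has two Hadamard functions $b_+$ and $b_-$, with values $(1,1,1,-1)$ and $(1,-1,-1,-1)$ respectively, where the first entry is the value at $0$. Define
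\[ B_\pm(x,z) \colonequals b_\pm(z) \prod_{\omega \in \Omega} b(x_\omega) \qquad (x \in N^\Omega,\ z \in \Z_2^2). \]
Character sums multiply, so $B_+$ and $B_-$ are $W$-invariant Hadamard functions on $N^\Omega \times \Z_2^2$, and they have opposite values of $\eta$ in \eqref{eq:hadamard}. The group $G \times \Z_2^2$ acts regularly on $N^\Omega \times \Z_2^2$, and Lemma \ref{lem:transfer} completes the proof.
\end{proof}

Let $Q$ be a nondegenerate quadratic form on $\F_q^{2m}$. The affine polar graph $\VO^{\pm}(2m,q)$ is the Cayley graph of the set of nonzero vectors $x$ with $Q(x) = 0$, where the sign is $+$ if $Q$ is hyperbolic and $-$ if $Q$ is elliptic. This set is a PDS of Latin square type in the first case and of negative Latin square type in the second. When $q$ is odd, the vectors for which $Q(x)$ is a nonzero square, and those for which it is a nonsquare, form two further PDSs of the same type \cite[Section 3.3]{BVM}. Nonabelian regular subgroups for such graphs were constructed in \cite[Section 3]{DPSS} and, for $2$-groups, in \cite{FHC}.

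\begin{thm}
\label{thm:polar}
Let $q$ be a power of a prime $p$, and let $P$ be a finite $p$-group. For every sufficiently large $m$, there is a group $G$ of order $q^{2m}$ that has $P$ as a quotient and as a subgroup, and for which both $\VO^+(2m,q)$ and $\VO^-(2m,q)$ are Cayley graphs. If $q$ is odd, then the nonidentity elements of $G$ can be partitioned into three PDSs of Latin square type, and also into three PDSs of negative Latin square type.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to the additive group $N = \F_q^2$ with $\ell = 3$, obtaining a tower $(W,\Omega)$ and a regular subgroup $G_0$ of $N^\Omega \rtimes W$. Let $m > |\Omega|$ and $U = \F_q^{2(m - |\Omega|)}$. Given a nondegenerate quadratic form $Q'$ on $U$, define a form on $N^\Omega \oplus U$ by
\[ Q\big((x_\omega, y_\omega)_{\omega \in \Omega},\, z\big) \colonequals \sum_{\omega \in \Omega} x_\omega y_\omega + Q'(z). \]
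Then $Q$ is $W$-invariant and has the same type as $Q'$, which may be chosen freely. The group $G \colonequals G_0 \times U$ acts regularly on $N^\Omega \oplus U$, and its linear part preserves $Q$. Apply Lemma \ref{lem:transfer} to each of the sets described above. The same bijection $c$ is used for all of them, so partitions are preserved.
\end{proof}

By a theorem of van Dam \cite[Theorem 3]{vanDam}, each of the two partitions in Theorem \ref{thm:polar} defines an amorphic association scheme on $G$.

\section{Possible next steps}
\label{sect:next}

Our results show that any further necessary condition must take into account how a subgroup or quotient sits inside the group, for instance through its index. The following problems remain open.

\begin{itemize}
 \item[(1)] Is there a Paley-type PDS whose order is not a prime power and is not of the form $n^4$ or $9n^4$? By \cite{Wang} the group would have to be nonabelian, and the method of this paper cannot produce it.

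 \item[(2)] For $p \equiv 3 \pmod 4$, is every $p$-group a direct factor of a group containing a skew Hadamard DS? We do not know the answer even for $\Z_{p^2}$. An example for $\Z_{p^2}$ with an abelian complement would disprove the abelian conjecture.

 \item[(3)] How small can $G$ be in Theorems \ref{thm:paley} and \ref{thm:skew}? The groups in Theorem \ref{thm:skew} have exponent at most $p\log_p|G|$, since they lie in the iterated wreath product of $k+1$ copies of $\Z_p$. Are there groups containing skew Hadamard DSs whose exponent grows like a fixed positive power of their order?

 \item[(4)] Does Theorem \ref{thm:hadamard} hold for groups that are not solvable? Every subgroup of $N^\Omega \rtimes W$ is solvable, so a different construction would be needed.

 \item[(5)] If $G$ contains a Paley-type PDS and one of $|G| \pm 2$ is a prime power, then \cite[Theorem 5.3]{DPSS} gives a Paley--Hadamard DS in a group with $G$ as a direct factor. Is every group of odd order a quotient of a group containing a Paley--Hadamard DS?
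\end{itemize}

\end{document}
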